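# Smirnov's bound for quasicircles by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Smirnov's theorem that a $k$-quasicircle has Hausdorff dimension at most $1+k^2$. It consists of a pointwise inequality and one integration by parts. It does not use holomorphic motions or the measurable Riemann mapping theorem. The same argument gives a scale-invariant packing estimate at the exponent $1+k^2$ itself.

## 1. Introduction

Let $0\le k<1$. A homeomorphism $f$ between planar domains is *$k$-quasiconformal* if $f\in W^{1,2}_{\rm loc}$ and $|f_{\bar z}|\le k|f_z|$ almost everywhere. A *$k$-quasicircle* is the image of a circle under a $k$-quasiconformal homeomorphism of the Riemann sphere. A *$k$-quasiline* is the image of $\mathbb R$ under a $k$-quasiconformal homeomorphism of $\mathbb C$.

**Theorem 1** (Smirnov [S])**.** *Every $k$-quasicircle has Hausdorff dimension at most $1+k^2$.*

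### Previous results and proofs

Becker and Pommerenke [BP] proved the bound $1+37k^2$. Astala [As] proved the bound $1+k$ and conjectured Theorem 1.

Smirnov's proof first solves two auxiliary Beltrami equations, in order to represent the curve by an antisymmetric Beltrami coefficient. It then embeds the resulting map in a holomorphic motion. The variational principle of thermodynamic formalism reduces covering sums to harmonic functions of the parameter, and a refined Harnack inequality finishes the argument. An exposition is in [AIM, §13.3].

Fuhrer, Ransford and Younsi [FRY, §10] gave another proof through their theory of inf-harmonic functions. Menssen and Younsi [MY] extended that approach to the quasi-Assouad dimension. Prause, Tolsa and Uriarte-Tuero [PTU] combined Smirnov's estimates with weighted bounds for the Beurling transform to prove

$$
\mathcal H^{1+k^2}\big(\Gamma\cap D(w,R)\big)\le C(k)\,R^{1+k^2} \tag{1}
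$$

for every $k$-quasicircle $\Gamma$ and every disc $D(w,R)$. Ivrii [I], using a theorem of Hedenmalm, showed that the bound $1+k^2$ is not sharp for small $k>0$.

All proofs of Theorem 1 that I know rest on the solution of the Beltrami equation with holomorphic dependence on a parameter. The recent proof of Iwaniec's conjecture [A+] gives a real-variable route to Astala's theorem, but that theorem, applied to a circle, gives only $1+k$.

### What is new

The contribution of this note is the proof of Theorem 1 in §§2–3. It works with the given map $f$ and estimates directly the area of the image of the set where $f(z)-f(\bar z)$ is small. No Beltrami equation is solved. There is no symmetrization of the Beltrami coefficient, holomorphic motion, variational principle, Harnack inequality or singular integral.

Keeping track of one constant gives the following stronger statement, proved in §4.

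**Theorem 2.** *Let $\Gamma\subset\mathbb C$ be a $k$-quasiline or a $k$-quasicircle, and let $0<r\le R$. If $S\subset\Gamma$ has diameter at most $R$ and its points are at mutual distance at least $r$, then*

$$
\#S\le C(k)\,(R/r)^{1+k^2}.
$$

This contains (1). It also shows that the Assouad dimension of $\Gamma$ is at most $1+k^2$, and so contains the quasicircle bound of [MY].

### Notation and background

We write $|E|$ for area, and all integrals are with respect to area. Put

$$
J_f=|f_z|^2-|f_{\bar z}|^2,\qquad |Df|=|f_z|+|f_{\bar z}|.
$$

We use two textbook facts about a $k$-quasiconformal homeomorphism $f:\mathbb C\to\mathbb C$; see [AIM, Chapter 3].

* **Area formula.** $|f(E)|=\int_E J_f$ for every open set $E$.
* **Quasisymmetry.** For each $t\ge1$ there is a constant $H_t\ge1$, depending only on $t$ and $k$, such that $|z'-x|\le t|z-x|$ implies $|f(z')-f(x)|\le H_t\,|f(z)-f(x)|$.

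The value of $H_t$ affects only constants, and has no influence on the exponent.

## 2. A calculus lemma

**Lemma.** *Let $f,g\in W^{1,2}_{\rm loc}(\mathbb C,\mathbb C)$ be continuous, and suppose that*

$$
|f_{\bar z}|\le k|f_z|,\qquad |g_z|\le k|g_{\bar z}|\qquad\text{a.e.}
$$

*Put $u=f-g$ and $v=f+g$. Then for every nonnegative $\eta\in C_c^\infty(\mathbb C)$ and every $\varepsilon>0$,*

$$
\int_{\{|u|\le\varepsilon\}}\eta\,J_f\;\le\;2M\,\varepsilon^{1-k^2},
\qquad\text{where}\quad
M=\int |u|^{k^2}\,|Dv|\,|\nabla\eta|<\infty. \tag{2}
$$

(When $k=0$, read $|u|^{k^2}$ as $1$.)

*Proof.* Set

$$
s=\frac{1-k^2}{2},\qquad \rho=|u|^2+\varepsilon^2,\qquad U=\rho^{-s}u,\qquad
P=\operatorname{Re}\big(U_z\overline{v_z}-U_{\bar z}\overline{v_{\bar z}}\big).
$$

Since $U$ is a smooth Lipschitz function of $u$, it lies in $W^{1,2}_{\rm loc}$ and the chain rule applies. Also $|U|\le|u|^{k^2}$. We bound $P$ from below pointwise, and $\int\eta P$ from above.

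**Pointwise bound.** Expanding $u=f-g$ and $v=f+g$ gives

$$
\begin{aligned}
A&:=\operatorname{Re}\big(u_z\overline{v_z}-u_{\bar z}\overline{v_{\bar z}}\big)=J_f-J_g,\\
B&:=u_zv_{\bar z}-u_{\bar z}v_z=2\,(f_zg_{\bar z}-f_{\bar z}g_z).
\end{aligned}
$$

Let $a=|f_z|$ and $b=|g_{\bar z}|$. The hypotheses give $A\ge J_f\ge0$, and

$$
A\ge(1-k^2)(a^2+b^2),\qquad |B|\le 2(1+k^2)\,ab\le(1+k^2)(a^2+b^2).
$$

Thus $|B|\le\frac{1+k^2}{1-k^2}A$, which is the same as

$$
s\,(A+|B|)\le A. \tag{3}
$$

By the chain rule,

$$
\begin{aligned}
\rho^{s+1}U_z&=(\rho-s|u|^2)\,u_z-s\,u^2\,\overline{u_{\bar z}},\\
\rho^{s+1}U_{\bar z}&=(\rho-s|u|^2)\,u_{\bar z}-s\,u^2\,\overline{u_z}.
\end{aligned}
$$

Substituting these into $P$ and using (3), we get

$$
\begin{aligned}
\rho^{s+1}P&=(\rho-s|u|^2)A+s\operatorname{Re}\big(u^2\overline B\big)\\
&\ge\rho A-s|u|^2(A+|B|)\\
&\ge(\rho-|u|^2)A=\varepsilon^2A\ge\varepsilon^2J_f .
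\end{aligned}
$$

Where $|u|\le\varepsilon$ we have $\rho^{s+1}\le4\varepsilon^{2s+2}$. Hence, almost everywhere,

$$
P\ge0\ \text{ on }\mathbb C,\qquad
J_f\le4\varepsilon^{1-k^2}P\ \text{ on }\{|u|\le\varepsilon\}. \tag{4}
$$

**Integration by parts.** We have

$$
\int\eta\,\big(U_z\overline{v_z}-U_{\bar z}\overline{v_{\bar z}}\big)
=-\int U\,\big(\eta_z\overline{v_z}-\eta_{\bar z}\overline{v_{\bar z}}\big).
$$

If $v$ is replaced by a smooth function, this holds because the two terms containing $\overline{v_{z\bar z}}$ cancel. With $U$ fixed, it extends to $v\in W^{1,2}_{\rm loc}$ by approximation.

Since $|\eta_z|=|\eta_{\bar z}|=\frac12|\nabla\eta|$ and $|U|\le|u|^{k^2}$, it follows that $\int\eta P\le M/2$. Together with (4), this proves (2). $\square$

## 3. Proof of Theorem 1

Composition with Möbius maps preserves $k$-quasiconformality, and Möbius maps preserve Hausdorff dimension. So it suffices to treat a $k$-quasiline $f(\mathbb R)$. By countable stability of the dimension, it suffices to treat $f(I)$ for a compact interval $I\subset\mathbb R$.

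Put

$$
g(z)=f(\bar z).
$$

Then $g_z(z)=f_{\bar z}(\bar z)$ and $g_{\bar z}(z)=f_z(\bar z)$, so the Lemma applies, with $u(z)=f(z)-f(\bar z)$. Fix a nonnegative $\eta\in C_c^\infty(\mathbb C)$ with $\eta(z)=1$ whenever $\operatorname{dist}(f(z),f(I))\le1$.

Let $0<r\le1$. Let $f(x_1),\dots,f(x_N)$, with $x_j\in I$, be points at mutual distance at least $r$. The open discs $D_j=D(f(x_j),r/2)$ are disjoint.

Suppose $f(z)\in D_j$. Then $\eta(z)=1$. Since $x_j$ is real, $|\bar z-x_j|=|z-x_j|$, so quasisymmetry gives

$$
|u(z)|\le|f(z)-f(x_j)|+|f(\bar z)-f(x_j)|\le(1+H_1)\frac r2\le H_1r .
$$

By the area formula and the Lemma,

$$
N\,\frac{\pi r^2}{4}=\sum_{j=1}^N\int_{f^{-1}(D_j)}J_f
\le\int_{\{|u|\le H_1r\}}\eta\,J_f\le2M\,(H_1r)^{1-k^2}.
$$

Therefore

$$
N\le3H_1M\,r^{-(1+k^2)}, \tag{5}
$$

where $M$ does not depend on $r$. If the family of points is maximal, the discs $D(f(x_j),r)$ cover $f(I)$. Letting $r\to0$ gives $\mathcal H^{1+k^2}(f(I))<\infty$, and so $\dim_H f(I)\le1+k^2$. $\square$

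## 4. Proof of Theorem 2

We only have to bound $M$ in (5) after a normalization.

**Quasilines.** Let $\Gamma=f(\mathbb R)$ and $S\neq\emptyset$. After a real translation of the source and a similarity of the target, we may assume that $f(0)=0\in S$ and $R=1$. After a positive dilation of the source, we may also assume that $\min_{|z|=1}|f(z)|=2$.

The disc $D(0,2)$ then contains $f(0)$ and misses the image of the unit circle, so it lies in $f(D(0,1))$. Fix once and for all a nonnegative $\eta\in C_c^\infty(D(0,2))$ that equals $1$ on $D(0,1)$. The discs of radius $r/2$ centred at the points of $S$ lie in $D(0,2)$, so $\eta=1$ on their preimages. This is all that the derivation of (5) required of $\eta$, and hence

$$
\#S\le3H_1M\,r^{-(1+k^2)}.
$$

By quasisymmetry, $|f|\le L:=2H_2$ on $D(0,2)$. With $K=(1+k)/(1-k)$, the area formula gives

$$
\int_{D(0,2)}|Df|^2\le K\int_{D(0,2)}J_f\le\pi KL^2 .
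$$

On $D(0,2)$ we have $|u|\le2L$ and $|Dv(z)|\le|Df(z)|+|Df(\bar z)|$. By the Cauchy–Schwarz inequality,

$$
M\le(2L)^{1+k^2}\sqrt{\pi K}\;\|\nabla\eta\|_{L^2},
$$

which depends only on $k$.

**Quasicircles.** Scale so that $\operatorname{diam}\Gamma=1$, and choose $p_1,p_2\in\Gamma$ with $|p_1-p_2|=1$. The two sets $\Gamma_i=\{w\in\Gamma:|w-p_i|\ge\frac12\}$ cover $\Gamma$. The map $T_i(w)=1/(w-p_i)$ sends $\Gamma\setminus\{p_i\}$ onto a $k$-quasiline, and

$$
|w-w'|\le|T_i(w)-T_i(w')|\le4|w-w'|\qquad(w,w'\in\Gamma_i).
$$

Apply the quasiline case to $T_i(S\cap\Gamma_i)$ for $i=1,2$, with $4R$ in place of $R$, and add the two bounds. $\square$

To deduce (1), take a maximal $r$-separated subset of $\Gamma\cap D(w,R)$. It gives a cover of this set by at most $C(k)(2R/r)^{1+k^2}$ discs of radius $r$. Now let $r\to0$.

## 5. Remarks

**Where the exponent comes from.** Let $1\le p\le2$, and repeat the pointwise computation of §2 with $U=|u|^{p-2}u$. At almost every point where $u\ne0$, it gives

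$$
P\ge\tfrac12|u|^{p-2}\big(pA-(2-p)|B|\big)\ge\big(p-(1+k^2)\big)\,|u|^{p-2}\,(a^2+b^2).
$$

The expression $P$ is a divergence for every $p$, and it is nonnegative once $p\ge1+k^2$. At $p=1+k^2$ this lower bound vanishes. The regularization by $\varepsilon$ then leaves the positive term $\varepsilon^2\rho^{-s-1}J_f$, which is why the proof reaches the endpoint.

**Sources of the ideas.** The map $f(z)\mapsto f(\bar z)$ is Ahlfors's quasiconformal reflection [Ah], and $|u|$ is the distance by which it moves a point. Integrating a Jacobian by parts against a cutoff is the classical proof of Caccioppoli's inequality. The choice of $|u|^{p-2}u$ was suggested by the $L^p$-dissipativity condition of Cialdea and Maz'ya [CM] and the $p$-ellipticity of Carbonaro and Dragičević [CD]; no result of those papers is used. The step that appears to be new is to pair this function of $f(z)-f(\bar z)$ with $f(z)+f(\bar z)$ in a mixed Jacobian.
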